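\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\vs}{\vspace{.15in}}
\newcommand{\prop}{{\bf Proposition.} }
\newcommand{\lemma}{{\bf Lemma.} }
\newcommand{\proof}{{\sl Proof.} }
\newcommand{\qed}{{$\Box$} \vs}
\def\C{{\bf C}}
\def\R{{\bf R}}
\def\Q{{\bf Q}}
\def\Z{{\bf Z}}
\def\PP{{\bf P}}
\def\cC{{\cal C}}
\def\cO{{\cal O}}
\def\cL{{\cal L}}
\def\cS{{\cal S}}
\def\tM{{\tilde M}}
\def\tW{{\tilde W}}
\def\tom{{\tilde \omega}}

\begin{document}
\begin{center}
{\bf FINITENESS OF ENDOMORPHISMS\\ OF NON-K\"AHLER MANIFOLDS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vs

\noindent Abstract. {\small Let $M$ be a compact complex manifold and $f:M\to M$ be a surjective holomorphic map. It is classical that $f$ is finite when $M$ is K\"ahler. We prove that $f$ is finite for every $M$ in Fujiki's class $\cC$, in particular for every Moishezon manifold, and for every $M$ of dimension 3. Both statements fail for a normal Moishezon threefold with one singular point.}
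\vs

{\bf 1. Introduction.} A well-known theorem, usually attributed to M. Gromov, says that a surjective holomorphic endomorphism $f$ of a compact K\"ahler manifold $M$ is finite (see [Me, Cor. 3.2], and [Z, Lemma 2.14] for K\"ahler spaces). The reason is that $f$ acts bijectively on real homology, so a contracted curve would be homologous to zero. We study whether the K\"ahler assumption can be dropped. This is known for surfaces (cf. [FN]) and for maps of degree one. The latter case was settled in [BBM] for Fujiki's class $\cC$, i.e. for manifolds bimeromorphic to K\"ahler ones, and in [BBS], [Me] in general. For maps of higher degree the question has, to our knowledge, remained open even for Moishezon manifolds.

Homology alone does not decide it. Let $M$ be a small resolution of a cubic threefold with a single node. Then $b_2(M)=1$, and a general projection gives a surjective map $M\to\PP^3$ which is bijective on $H^2$ and contracts a curve. Moreover, the answer is negative as soon as singularities are allowed: in 2.4 we exhibit a normal Moishezon threefold with one singular point and a surjective endomorphism which is not finite. For manifolds (always assumed connected) we prove \vs

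{\bf Theorem A.} {\sl Let $f$ be a surjective holomorphic endomorphism of a compact complex manifold $M$. Then $f$ is finite in each of the following cases:

(i) $M$ is in class $\cC$ (for instance, $M$ is Moishezon);

(ii) $\dim M=3$.} \vs

We do not settle the case of manifolds of dimension at least 4 outside class $\cC$. Part (i) is deduced from the following estimate, in which the constant does not depend on the map. \vs

{\bf Theorem B.} {\sl For every compact Hermitian manifold $M$ in class $\cC$ there is a constant $c$ with the following property. Let $F$ be an irreducible component of a fiber of a non-constant holomorphic map from $M$ to a complex space. Suppose that $\dim F>0$ and that the restriction $H^2(M,\R)\to H^2(F,\R)$ is zero. Then the union of the rational curves in $F$ of area at most $c$ is dense in $F$.} \vs

The proof of Theorem B uses Kawamata's method of subadjunction [Ka2], in the form given by Ambro [A], and the estimate of Miyaoka and Mori [MM]. Its closest predecessors are Kawamata's bound for the length of an extremal curve [Ka1] and the subadjunction for K\"ahler classes of Cao and H\"oring [CH]. The existence of rational curves on non-K\"ahler manifolds in class $\cC$ is established in [HLX] (see [VP] for the Moishezon case). What we need in addition is control of their area.

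Here is an outline of the proof of Theorem A. If $f$ is not finite then the exceptional sets of its iterates grow indefinitely, and we play this growth against a quantity which is bounded on $M$. (For birational endomorphisms such a device is used in [K], the quantity being the order of a Jacobian.) In our case the quantity is the area of suitable contracted curves. In class $\cC$ it is bounded by Theorem B. For threefolds we show that the contracted curves lie in the fibers of the algebraic reduction, and that $f$ maps general fibers isomorphically onto each other. This forces the monodromy to be finite and produces contracted curves near a periodic fiber whose classes add up to zero. Gauduchon metrics then bound the areas of their preimages. \vs

{\bf 2. Exceptional curves.\\ 2.1.} A curve always means an irreducible compact analytic set of dimension 1. For a holomorphic map $\varphi$ let $E(\varphi)$ be the analytic set of points which are not isolated in their fibers. Let $f$ be a surjective endomorphism of a compact complex manifold $M$ with a fixed Hermitian form $\omega$. We call a curve {\it exceptional} if some iterate $f^k$ maps it to a point.

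\lemma {\sl (a) Every class in $H^2(M,\R)$ vanishes on every fiber of $f^k$. In particular, an exceptional curve which meets a hypersurface of $M$ is contained in it.

(b) If the increasing sequence $E(f^k)$ is stationary then $f$ is finite.}

\proof Since $f$ has positive degree, $f^*$ is injective on $H^2(M,\R)$, and hence bijective. Thus every class is a pullback under $f^k$, which gives (a).

If $x\notin E(f^{k+1})$ then $f$ is finite near $x$, hence open there, and so $f(x)\notin E(f^k)$. That is, $f^{-1}(E(f^k))\subset E(f^{k+1})$. Suppose that $E=E(f^k)=E(f^{k+1})$. Then $f^{-1}(E)\subset E$, and surjectivity gives $E\subset f^k(E)$. But $\dim f^k(E)<\dim E$ unless $E$ is empty. \qed

{\bf 2.2.} \lemma {\sl For every $c$ there is $m$ such that $f^m$ contracts all exceptional curves of area at most $c$.}

\proof In the Barlet space of effective 1-cycles of $M$ consider the cycles whose support has finite image under $f^k$. This set is closed, being the zero set of the continuous function $C\mapsto\int_C(f^k)^*\omega$. It is open, since a curve mapped into a coordinate ball is contracted. So it is a union of connected components. By Bishop's theorem the cycles of area at most $c$ form a compact set (see [Fu]), and this set meets only finitely many connected components. \qed

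{\bf 2.3.} \lemma {\sl A surjective endomorphism $h$ of an irreducible normal compact complex space $X$ maps prime divisors onto prime divisors.}

\proof Suppose that $D_0$ is a prime divisor with $\dim h(D_0)<\dim D_0$. Choose prime divisors $D_k$ with $h(D_k)=D_{k-1}$ for $k\geq1$. They are distinct, because $h^k(D_k)$ is a divisor while $h^k(D_j)$ is not for $j<k$. Fix a resolution $\tilde X\to X$. The proper transforms of $D_0,\ldots,D_k$ are exceptional for the Stein factorization of the composition of $\tilde X\to X$ with $h^{k+1}$. By the negativity lemma [W, Lemma 1.3] their classes in $H^2(\tilde X,\Q)$ are linearly independent. This is impossible for large $k$. \qed

{\bf 2.4. Example.} Let $O\subset M_2(\R)$ be a maximal order in an indefinite quaternion division algebra over $\Q$. Let $\Gamma$ be a torsion-free subgroup of finite index in its group of units of norm 1. The quotient $B$ of the upper half-plane by $\Gamma$ is a compact curve of genus at least 2. The action
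$$\begin{pmatrix}a&b\\ c&d\end{pmatrix}:(\tau,z)\mapsto\Big(\frac{a\tau+b}{c\tau+d},\frac{z}{c\tau+d}\Big)$$
turns the tori $\C^2/O\cdot(\tau,1)^t$ into a smooth family $A\to B$ whose total space is projective [KS]. The normal bundle of the zero section is $L\oplus L$, where $L^2$ is the tangent bundle of $B$. As $\deg L<0$, Grauert's criterion [Gr] allows us to contract this section to a point. We get a normal Moishezon threefold $X$ which is smooth outside this point. Multiplication by 2 preserves the zero section, so it descends to a surjective endomorphism of $X$. This endomorphism contracts the curves formed by the points of order 2. \vs

{\bf 3. Subadjunction on a fiber.\\ 3.1.} In this section $M$ is in class $\cC$, $\dim M=n$, and $\omega$ is the Hermitian form. We begin with choices which depend only on $(M,\omega)$. In a klt pair we do not require the boundary to be effective.

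Every irreducible analytic set $W\subset M$ is in class $\cC$ [Fu], and so is bimeromorphic to a K\"ahler manifold [Va]. By Hironaka's Chow lemma [H] and resolution of singularities, finitely many blowings-up with nowhere dense centers turn $W$ into a K\"ahler manifold $\tW$. Here we use that a manifold projective over a compact K\"ahler manifold is K\"ahler. Blowing up the same centers in $M$ we get a modification $M_W\to M$ with $\tW\subset M_W$. It is an isomorphism outside a proper analytic subset $W^-$ of $W$. Choose a K\"ahler form $\omega_W$ on $\tW$ which dominates the pullback of $\omega$.

Let ${\cal W}$ be the smallest family which contains $M$ and, with every $W$, contains the irreducible components of $W^-$. It is finite. Take a composition $\pi:\tM\to M$ of blowings-up with smooth centers which factors through maps $\lambda_W:\tM\to M_W$ for all $W\in{\cal W}$. As $M\in{\cal W}$, the manifold $\tM$ has a K\"ahler form $\tom$. Write
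$$[\tom]=\pi^*\alpha-[\Xi],$$
where $\alpha\in H^2(M,\R)$ and $\Xi$ is a $\pi$-exceptional $\R$-divisor. Perturbing $\tom$ and multiplying it by a small rational number, we make $\Xi$ rational and the pair $(\tM,\Xi)$ klt. By compactness there is $\delta>0$ such that for all $W\in{\cal W}$
$$\delta\,\lambda_W^*\omega_W\leq\tfrac12\tom\quad\mbox{on }\lambda_W^{-1}(\tW).\eqno(1)$$
This means that the inequality holds after pullback to any manifold mapped holomorphically into $\lambda_W^{-1}(\tW)$. \vs

{\bf 3.2.} Let $F$ be as in Theorem B, say a component of $\varphi^{-1}(p)$.

\lemma {\sl There are a projective manifold $G$, a holomorphic map $j:G\to\tM$ such that $u=\pi\circ j$ maps $G$ onto $F$, and a $\Q$-divisor $\Theta$ on $G$ with simple normal crossing support, with the following properties.

(a) The components of $\Theta$ mapped onto $F$ have coefficients less than 1.

(b) The class $-[K_G+\Theta]-\frac12j^*[\tom]$ is K\"ahler.

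(c) Let $U\subset M$ be open and $\psi$ be a meromorphic function on $u^{-1}(U)$ which is a section of $\cO_G(\lceil-\Theta\rceil)$. Then, locally on $U$, $\psi$ is the pullback of a holomorphic function.}

\proof Take a composition $\rho:V\to\tM$ of blowings-up with smooth centers and put $\mu=\pi\circ\rho$. We choose it so that the maximal ideal of $p$ generates an invertible sheaf $\cO_V(-D)$, and so that $D$ and the exceptional locus of $\mu$ together form a simple normal crossing divisor $\sum G_i$. Write
$$D=\sum r_iG_i,\qquad K_V=\mu^*K_M+\sum a_iG_i.$$
Subtracting a small $\rho$-exceptional $\Q$-divisor from $\rho^*[\tom]$ we get a class $\kappa=\mu^*\alpha-\sum e_i[G_i]$ with rational $e_i$ such that
$$\kappa-\tfrac12\rho^*[\tom]\ \mbox{ is K\"ahler},\qquad e_i<a_i+1\ \mbox{ for all }i.\eqno(2)$$
The inequalities hold because $(\tM,\Xi)$ is klt and $K_{\tM}-\pi^*K_M$ is effective. Put
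$$t=\min\{(a_i+1-e_i)/r_i\ |\ \mu(G_i)=F\}.$$
Such indices exist and have $r_i>0$, since $F$ is a component of $\mu(D)$. Thus $t>0$. Conditions (2) are open, so after slightly increasing one $e_i$ we can suppose that the minimum is attained for exactly one divisor $G$. Note that $e_i\geq0$ when $G_i$ is not $\mu$-exceptional. Put
$$\Delta=\sum(e_i+tr_i-a_i)G_i,\qquad\Theta=(\Delta-G)|_G,\qquad j=\rho|_G.$$
The coefficient of $G$ in $\Delta$ is 1. If $\mu(G_i)$ contains $F$ strictly then $r_i=0$. Hence (a) follows from (2) and the uniqueness of $G$.

We have
$$-[K_V+\Delta]=\kappa-t[D]-\mu^*(\alpha+[K_M]).\eqno(3)$$
By assumption all classes pulled back from $M$ vanish on $G$. Therefore the K\"ahler class $\kappa|_G$ is rational, and $G$ is projective. The sheaf $\cO_V(-D)$ is generated near $D$ by pullbacks of functions defined near $p$. So $-[D]$ is semipositive on $G$ and on every fiber of $\mu$. Now (2), (3) and adjunction give (b).

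They also show that $-(K_V+\Delta)$ is ample on the fibers of the projective morphism $\mu$, i.e. it is $\mu$-ample. As $\lceil-\Delta\rceil=K_V+\lceil-(K_V+\Delta)\rceil$, the relative Kawamata--Viehweg theorem [N, \S3] yields $R^1\mu_*\cO_V(\lceil-\Delta\rceil)=0$. Hence the restriction
$$\mu_*\cO_V(\lceil G-\Delta\rceil)\to u_*\cO_G(\lceil-\Theta\rceil)$$
is surjective. The positive part of $\lceil G-\Delta\rceil$ is $\mu$-exceptional, so the first sheaf is contained in $\cO_M$. This proves (c). \qed

{\bf 3.3.} We need two known facts.

($\alpha$) Let $h:Z\to T$ be a surjective morphism of projective manifolds and $\Theta$ be a $\Q$-divisor on $Z$. Suppose that $(Z,\Theta)$ is klt over the generic point of $T$, that $h_*\cO_Z(\lceil-\Theta\rceil)$ has rank 1, and that $K_Z+\Theta\sim_\Q h^*L$. For a prime divisor $Q\subset T$ let $t_Q$ be the largest $t$ such that $(Z,\Theta+th^*Q)$ is log canonical over the generic point of $Q$. Put $B=\sum(1-t_Q)Q$. Then $L-K_T-B$ is pseudoeffective. Indeed, by [A, Th. 0.2] it is the direct image of a nef divisor on a birational model of $T$.

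($\beta$) Let $N$ be an ample $\Q$-divisor on a projective manifold $T$ such that $K_T+N$ is not pseudoeffective. Then the rational curves $R$ with $N\cdot R\leq2\dim T$ have dense union. Indeed, by [BDPP, Th. 0.2] there is a covering family of curves $C$ with $(K_T+N)\cdot C<0$. By [MM, Th. 5] every point of such a curve lies on a rational curve $R$ with $N\cdot R\leq2\dim T\,(N\cdot C)/(-K_T\cdot C)$.

Integration over curves assigns to a real $(1,1)$-class on a projective manifold a numerical class of $\R$-divisors. This is compatible with pullbacks, and it takes K\"ahler classes to ample ones by Kleiman's criterion. We use it without further comment. \vs

{\bf 3.4.} \prop {\sl There are a projective manifold $T$, a bimeromorphic morphism $\tau:T\to F$, and an ample $\Q$-divisor $N$ on $T$ such that $K_T+N$ is not pseudoeffective and $\delta\int_R\tau^*\omega\leq2N\cdot R$ for every curve $R\subset T$.}

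\proof Step 1. Let $W\in{\cal W}$ be minimal among the members containing $F$. Then $F\not\subset W^-$, so $\lambda_W\circ j$ maps $G$ onto the proper transform $F_W\subset\tW$ of $F$. In particular, $F_W$ is Moishezon. Let $T\to F_W$ be a resolution with $T$ projective, let $\tau:T\to F$ be the induced map, and let $\eta\geq\tau^*\omega$ be the pullback of $\omega_W$. Take a composition $\beta:G'\to G$ of blowings-up with smooth centers such that the induced map $h:G'\to T$ is a morphism.

Define $\Theta'$ by $K_{G'}+\Theta'=\beta^*(K_G+\Theta)$. By (1) and Lemma 3.2 (b), the class $-[K_{G'}+\Theta']-\delta h^*[\eta]$ is the pullback of a K\"ahler class on $G$. We make it K\"ahler by adding to $\Theta'$ a small effective $\beta$-exceptional $\Q$-divisor. Since $[\eta]$ is nef, we can choose an ample $\Q$-divisor $N$ such that $2N-\delta[\eta]$ is ample and so small that $-(K_{G'}+\Theta')-2h^*N$ is ample too. This $N$ satisfies the required inequality. Adding to $\Theta'$ a general effective $\Q$-divisor which is $\Q$-linearly equivalent to the last ample divisor, we obtain
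$$K_{G'}+\Theta'\sim_\Q-2h^*N,\qquad\beta_*\Theta'\geq\Theta.$$
By Lemma 3.2 (a) the pair $(G',\Theta')$ is klt over the generic point of $T$. So at a general point of $T$ the sheaf $h_*\cO_{G'}(\lceil-\Theta'\rceil)$ contains $\cO_T$, and by Lemma 3.2 (c) it coincides with $\cO_T$. Thus ($\alpha$) applies, and $-2N-K_T-B$ is pseudoeffective.

Step 2. Write $B=B^+-B^-$ with $B^\pm$ effective and without common components. We claim that $B^-$ is exceptional over the normalization $F^\nu$ of $F$. Otherwise there is a prime divisor $Q$ with $t_Q>1$ whose image in $F^\nu$ is a divisor, which we also denote by $Q$. Let $v:G\to F^\nu$ be the lift of $u$, let $x$ be a general point of $Q$, and let $q$ be a local equation of $Q$ at $x$. Suppose that a prime divisor $R\subset G$ is mapped onto $Q$. If $\theta$ is its coefficient in $\Theta$ and $m$ is the order of $v^*q$ along it, then $\theta+t_Qm\leq1$. Hence $\lceil-\theta\rceil\geq m$. As $x$ is general, this and Lemma 3.2 (a) show that $1/v^*q$ is a section of $\cO_G(\lceil-\Theta\rceil)$ near $v^{-1}(x)$. Extend it by zero near the fibers of $v$ over the other points of $F^\nu$ with the same image in $F$ as $x$. The resulting function is unbounded, contrary to Lemma 3.2 (c).

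Step 3. By Step 2 the divisor $B^-$ is not big, since $\dim T>0$ and all sections of its multiples are constant. But
$$B^-=N+(K_T+N)+B^++(-2N-K_T-B).$$
Therefore $K_T+N$ cannot be pseudoeffective. \qed

{\bf 4. Self-similar families of surfaces.\\ 4.1.} Let $Y$ be a smooth projective curve and $g:Y\to Y$ be a morphism of degree $d\geq2$. Let $\cL$ be a local system with fiber $\Z^r$ on the complement $Y_0$ of a finite set.

\lemma {\sl If $g^*\cL\simeq\cL$ outside a finite set then the monodromy group of $\cL$ is finite. Furthermore, $g$ lifts to an endomorphism $g'$ of the corresponding Galois cover $Y'$ of $Y$.}

\proof Let $Y_k\to Y$ be the compact Galois cover defined by the monodromy of $\cL/5^k\cL$. The pullback of this system under the composition of $Y_k\to Y$ with $g$ is constant. Hence $g$ lifts to an endomorphism of $Y_k$ of degree $d$, and $Y_k$ has genus at most 1. Put $Y'=Y_1$ and let $g'$ be the lift. We must show that the monodromy group $\Pi$ of the pullback of $\cL$ to $Y'$ is trivial.

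The elements of $\Pi$ are congruent to the identity modulo 5. So $\Pi$ is torsion-free, and its reduction modulo $5^k$ is a 5-group acting faithfully on $Y_k$. A finite 5-group of automorphisms of a curve of genus at most 1 is abelian. Thus $\Pi$ is a free abelian group of finite rank.

Let $\rho$ be the monodromy homomorphism onto $\Pi$. By assumption there is $A\in GL_r(\Z)$ such that $\rho(g'_*\gamma)=A\rho(\gamma)A^{-1}$ for all loops $\gamma$ avoiding a finite set. In particular, $A\Pi A^{-1}\subset\Pi$. The increasing union of the groups $A^{-k}\Pi A^k$ is an abelian subgroup of $GL_r(\Z)$, so it is finitely generated by Mal'cev's theorem [S, Ch. 2]. It follows that $A\Pi A^{-1}=\Pi$. View $H={\rm Hom}(\Pi,\Z)$ as a group of integral cohomology classes on the punctured curve $Y'$. Then $g'^*H=H$.

Let $P$ be the finite set of punctures at which some class of $H$ has a nonzero residue. Since $g'^*H=H$, we have $g'^{-1}(P)=P$. So $g'$ is totally ramified at the points of $P$, and all residues are divisible by every power of $d$. Hence they vanish, and $H\subset H^1(Y',\Z)$. On this lattice $g'^*$ multiplies the $L^2$-norm of harmonic forms by $\sqrt d$. Thus $g'^*H=H$ forces $H=0$, and $\Pi$ is trivial. \qed

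{\bf 4.2.} Let $S$ be a smooth compact complex surface. Recall from [BHPV, Ch. IV.2] that its Fr\"olicher spectral sequence degenerates and that the real parts of holomorphic 1-forms span a subspace of $H^1(S,\R)$ of dimension $2h^{1,0}\geq b_1-1$. Let $L_S\subset H^3(S,\R)$ be the annihilator of this subspace, so that $\dim L_S\leq1$. For a real $(1,1)$-form $\chi$ with $dd^c\chi=0$ put $\theta(\chi)=[d^c\chi]\in H^3(S,\R)$.

\lemma {\sl (a) The space $L_S$ is defined over $\Q$ and contains $\theta(\chi)$.

(b) If $\theta(\chi)=0$ then $\partial\chi=-\bar\partial\gamma$ for some $(2,0)$-form $\gamma$, and the form $\chi+\gamma+\bar\gamma$ is closed.}

\proof Rationality is clear if $b_1$ is even or equal to 1. Otherwise, by Kodaira's classification [BHPV, Ch. VI.1], $S$ is an elliptic surface over a curve of some genus $p$. Then $b_1\leq2p+2$, whence $h^{1,0}\leq p$. So all holomorphic 1-forms come from the base, and their real parts span a rational subspace. For a holomorphic 1-form $\zeta$ we have $\partial\chi\wedge\zeta=0$ and $\int\bar\partial\chi\wedge\zeta=\int d\chi\wedge\zeta=0$. This proves (a).

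If $\theta(\chi)=0$ then $\partial\chi$ is $d$-exact. Hence $\int\partial\chi\wedge\xi^{0,1}=\int\partial\chi\wedge\xi=0$ for every closed 1-form $\xi$. The forms $\xi^{0,1}$ represent all of $H^1(S,\cO_S)$, so $\partial\chi$ is $\bar\partial$-exact by Serre duality. The last statement follows since $\partial\gamma=0$ on a surface. \qed

{\bf 4.3.} \prop {\sl Let $\cS\to D$ be a smooth family of compact complex surfaces $S_z$ over a disc. Let $\sigma:\cS\to\cS$ be a holomorphic map which sends each $S_z$ isomorphically onto $S_{\lambda z}$, where $0<|\lambda|<1$. Let $C_j\subset S_{z_j}$, $1\leq j\leq r$, be curves with $\sum[C_j]=0$ in $H_2(\cS,\Q)$. Then, for any Hermitian metric on $\cS$, the areas of the curves $\sigma^i(C_j)$, $i\geq0$, are bounded.}

\proof The classes of the curves $\sigma^i(C_j)$ add up to zero for each $i$. So we may shrink $D$ and replace $\sigma$ by $\sigma^2$. Identify $\cS$ smoothly with $S_0\times D$. The Hodge numbers of $S_z$ are constant, since they are upper semicontinuous and add up to the Betti numbers. Hence harmonic spaces and Green operators of $\bar\partial$ depend smoothly on $z$ [Ko, Ch. 7]. In particular, $L_{S_z}$ varies continuously. Being rational, it is a fixed subspace $L$.

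By Gauduchon's theorem [Ga] each Hermitian form on $S_z$ has a $dd^c$-closed positive conformal multiple. The factor spans the one-dimensional kernel of an elliptic operator, so it can be chosen smoothly in $z$. We get a smooth family of positive forms $\omega_z$ with $dd^c\omega_z=0$.

Suppose that $\theta(\omega_0)=0$. By Lemma 4.2, $\omega_0$ is the $(1,1)$-part of a closed real form. The pullback of this form to $S_0\times D$ has positive integral over every curve in $S_z$ for small $z$. This contradicts the relation $\sum_j[\sigma^i(C_j)]=0$ for large $i$. Thus $L$ is a line spanned by $\theta(\omega_0)$. Shrinking $D$ and rescaling $\omega_z$, we can suppose that $\theta(\omega_z)$ is constant. The automorphism $\sigma|_{S_0}$ preserves the rational line $L$ and the integral lattice, so it acts on $L$ by $\pm1$. Replacing $\sigma$ by $\sigma^2$ we make this action trivial.

Now $\chi_z=\sigma^*\omega_{\lambda z}-\omega_z$ satisfies $\theta(\chi_z)=0$. Apply Lemma 4.2 (b), choosing $\gamma_z$ by means of the Green operator. We get classes $b(z)\in H^2(S_0,\R)$, depending smoothly on $z$, such that for every curve $C\subset S_z$
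$$\int_{\sigma(C)}\omega_{\lambda z}-\int_C\omega_z=\langle b(z),[C]\rangle.$$
Let $s_i$ be the sum over $j$ of the areas of $\sigma^i(C_j)$ with respect to the forms $\omega_z$. For $z$ near 0 the norm of the class of a curve in $S_z$ is at most a constant times its area. Therefore
$$s_{i+1}-s_i=\sum_j\langle b(\lambda^iz_j)-b(0),[\sigma^i(C_j)]\rangle\leq K|\lambda|^is_i$$
for some constant $K$. As $\prod(1+K|\lambda|^i)$ converges, the sequence $s_i$ is bounded. \qed

{\bf 5. The algebraic reduction of a threefold.\\ 5.1.} Throughout this section $\dim M=3$ and $f$ is a surjective endomorphism of degree $d$ which is {\it not finite}. By Lemma 2.3 each $E(f^k)$ is a finite union of exceptional curves, and every exceptional curve is the image of an exceptional curve. Also $d\geq2$, since the critical divisor of a map of degree one is contracted.

\lemma {\sl The exceptional curves are not all contained in a proper analytic subset of $M$. The algebraic dimension of $M$ is 1.}

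\proof Let $W$ be the smallest analytic set containing these curves. Then $W\subset f(W)$, and $\dim W\geq2$ by Lemma 2.1 (b). If $\dim W=2$ then $f$ permutes the two-dimensional components of $W$. Hence an iterate of $f$ induces a surjective endomorphism of the normalization of such a component which contracts a curve. This contradicts Lemma 2.3, so $W=M$.

Each exceptional curve lies in the critical divisor of an iterate. Thus $M$ has infinitely many prime divisors, and by [Kr] it has a non-constant meromorphic function. Suppose that it has two algebraically independent ones. By Lemma 2.1 (a) both are constant on every exceptional curve not contained in their polar divisors. Resolve the resulting meromorphic map onto $\PP^1\times\PP^1$. As $W=M$, the proper transform of some exceptional curve is a connected component of a fiber over a regular value. An iterate of $f$ maps the nearby components of fibers into a coordinate ball, and so contracts them. They fill an open set, which is impossible. \qed

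{\bf 5.2.} The field of meromorphic functions on $M$ is thus the function field of a smooth projective curve $Y$. We get a meromorphic map $a:M\dashrightarrow Y$ and a non-constant morphism $g:Y\to Y$ with $a\circ f=g\circ a$. Let $I$ be the indeterminacy set of $a$. By Riemann's extension theorem, composing $a$ with a finite map does not change this set. Hence $f(I)\subset I$, and $I$ is the intersection of the zero and polar divisors of any non-constant meromorphic function.

Call a prime divisor of $M$ horizontal if it dominates $Y$. By the theorem of Fischer and Forster [FF] there are only finitely many horizontal prime divisors. Let $Z$ be their union with $I$. By Lemma 2.3, $f(Z)\subset Z$. By Lemma 2.1 (a) an exceptional curve either lies in $Z$, or is disjoint from $Z$ and lies in a fiber of $a$.

Let $\Gamma$ be the normalized graph of $a$, and let $f_\Gamma$ be its endomorphism induced by $f\times g$. By Lemma 2.3, $E(f_\Gamma)$ is a finite union of contracted curves, so it lies over a finite subset of $Y$. Let $X\to\Gamma$ be the canonical resolution [BM]. It is an isomorphism over the smooth locus, and isomorphisms between open subsets of $\Gamma$ lift to it. We view $M\setminus I$ as an open subset of $X$. The fibers $S_y$ of $X\to Y$ are connected. For $D\subset Y$ we write $X_D$ for the preimage of $D$ in $X$.

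Let $Y_0$ be the complement in $Y$ to the following finite sets: the critical values of $X\to Y$, the critical points of $g$, the image of $E(f_\Gamma)$, and the images of the non-horizontal components of the critical divisor of $f$.

\lemma {\sl There is an exceptional curve $C_0\subset S_{y_0}$, disjoint from $Z$, such that $g^{-k}(y_0)\subset Y_0$ for all $k\geq0$.}

\proof Let $P$ be the set of $y$ for which $S_y$ contains an exceptional curve disjoint from $Z$. It is infinite by Lemma 5.1, and $P\subset g(P)$. Suppose that $P$ is contained in the union of the forward orbits of the points of $Y\setminus Y_0$. This union contains only finitely many preperiodic points, so some $y\in P$ is not preperiodic. For each $k$ we have $y\in g^k(P)$, whence $y=g^l(s)$ with $l\geq k$ and $s\in Y\setminus Y_0$. Some $s$ occurs with two different exponents $l$. Then $y$ is periodic, a contradiction. \qed

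{\bf 5.3.} \lemma {\sl The degree of $g$ is $d$. For a small disc $D$ around any point of $Y_0$ the map $f$ induces an isomorphism $X_D\to X_{g(D)}$.}

\proof Let $C\subset S_y$, $y\in Y_0$, be an exceptional curve disjoint from $Z$. By Lemma 2.3 all iterates of $f$ are generically finite on the image of $S_y$ in $M$. Hence $C^2<0$ on $S_y$. Also $K_{S_y}\cdot C=K_M\cdot C=0$. So $C$ is a smooth rational curve with $C^2=-2$.

The set $f^{-k}(C_0)$ is disjoint from $Z$ and lies over $g^{-k}(y_0)\subset Y_0$. Thus it misses the critical divisor of $f$. By induction it is an unramified cover of $C_0\simeq\PP^1$ of degree $d^k$. It consists therefore of $d^k$ disjoint $(-2)$-curves, which lie in $(\deg g)^k$ smooth fibers. Each of these fibers contains at most $b_2(S_{y_0})$ such curves. Letting $k$ grow we get $d\leq\deg g$.

By Lemma 2.3, $f_\Gamma$ maps a general fiber of $\Gamma\to Y$ onto a fiber. So a general point of $\Gamma$ has a preimage in each of $\deg g$ fibers. Hence $d=\deg g$, and there is exactly one preimage in each of them. The restriction of $f_\Gamma$ over $D$ is then a finite bimeromorphic map onto the part of $\Gamma$ over $g(D)$. By normality it is an isomorphism, and it lifts to $X$. \qed

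{\bf 5.4.} Let $\cL$ be the local system on $Y_0$ with fibers $H_2(S_y,\Z)/{\rm torsion}$. By Lemma 5.3, $f$ induces an isomorphism $\cL\simeq g^*\cL$ over $Y_0\cap g^{-1}(Y_0)$. By Lemma 4.1 the monodromy group $\Pi$ of $\cL$ is finite. The next argument uses that $C_0$ is contracted to a smooth point, which is what fails in Example 2.4.

\lemma {\sl We have $\sum_{\gamma\in\Pi}\gamma[C_0]=0$ in $\cL_{y_0}$.}

\proof Let $H$ be the space of global sections of the local system with fibers $H^2(S_y,\Q)$. As $\Pi$ is finite, it suffices to show that $\langle\xi,[C_0]\rangle=0$ for all $\xi\in H$. The space $H$ does not change when finitely many points are removed from $Y_0$. So $f^*$ acts on it injectively, and hence bijectively.

Let $f^k(C_0)=p$. The connected component of $f^{-k}(p)$ containing $C_0$ is a union of exceptional curves. By 5.2 it is disjoint from $Z$ and lies in $S_{y_0}$. Choose a small disc $D\subset Y_0$ around $y_0$ with $g^i(D\setminus\{y_0\})\subset Y_0$ for $i\leq k$. Choose a coordinate ball $B$ around $p$ so small that the component $U$ of $f^{-k}(B)$ containing $C_0$ lies in $X_D\cap(M\setminus I)$. The map $\varphi=f^k|_U:U\to B$ is proper and surjective. Therefore $a$ maps $B\setminus I$ into a small disc, and by Riemann's extension theorem $B\cap I=\emptyset$. Consequently $f^{-k}(B)\cap I=\emptyset$ as well.

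Move $C_0$ by a small isotopy to an oriented embedded sphere $\Sigma\subset U\cap S_t$ with $t\neq y_0$. Put $s=g^k(t)$ and $\Sigma'=\varphi(\Sigma)$. For each $t'\in D$ with $g^k(t')=s$, Lemma 5.3 shows that $f^k$ maps a neighborhood of $S_{t'}$ isomorphically onto a neighborhood of $S_s$. The preimage of $\Sigma'$ in $S_{t'}$ is a sphere contained in $f^{-k}(B)$, so it lies in $U$ or is disjoint from $U$. Thus $\varphi^{-1}(\Sigma')$ is a disjoint union of spheres $\Sigma_1=\Sigma,\ldots,\Sigma_m$, along which $\varphi$ is locally biholomorphic. We orient them by means of $\varphi$.

The Poincar\'e dual of $\sum[\Sigma_i]$ is the pullback of the dual of $[\Sigma']$, which lies in $H^4_c(B,\Q)=0$. Hence $\sum[\Sigma_i]=0$ in $H_2(U,\Q)$, and so in $H_2(X_D,\Q)$. A section $\xi\in H$ defines a class on $X_D$. Writing $\xi=(f^k)^*\xi'$ we see that $\langle\xi,[\Sigma_i]\rangle=\langle\xi',[\Sigma']\rangle$ does not depend on $i$. Therefore $m\langle\xi,[C_0]\rangle=0$. \qed

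{\bf 6. The proof of Theorems B and A.\\ 6.1.} Let $F$ be as in Theorem B, and let $T,\tau,N$ be given by Proposition 3.4. By 3.3 ($\beta$) the rational curves $R\subset T$ with $N\cdot R\leq2n$ have dense union. Those which meet the open set where $\tau$ is an isomorphism are mapped onto rational curves in $F$ of area at most $4n/\delta$. The number $\delta$ was chosen in 3.1 independently of $F$ and of the map. Thus Theorem B holds with $c=4n/\delta$. \qed

{\bf 6.2.} Let $M$ be in class $\cC$. Take $c$ from Theorem B and the corresponding $m$ from Lemma 2.2. Let $F$ be a positive-dimensional irreducible component of a fiber of any iterate $f^k$. By Lemma 2.1 (a) Theorem B applies to $F$. So a dense subset of $F$ is covered by exceptional curves of area at most $c$, whence $F\subset E(f^m)$. Therefore $E(f^k)\subset E(f^m)$ for all $k$, and $f$ is finite by Lemma 2.1 (b). This proves Theorem A (i). \qed

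{\bf 6.3.} Suppose that $\dim M=3$ and $f$ is not finite. We keep the notation of Section 5. Let $Y'$ and $g'$ be given by Lemma 4.1, let $Y_0'$ be the preimage of $Y_0$, and pull the family $X\to Y$ back to $Y_0'$. The rational second homology groups of all its fibers are identified with one space $V$. By Lemma 5.3, $f$ induces an isomorphism between the fibers over $y'$ and $g'(y')$ whenever both points lie in $Y_0'$. Such points $y'$ form a connected set, so all these isomorphisms induce the same automorphism $A$ of $V$. Let $y_1',\ldots,y_r'$ be the points over $y_0$. The fiber over $y_j'$ contains a copy of $C_0$, and by Lemma 5.4 the classes $\alpha_j\in V$ of these copies add up to zero.

The curve $Y'$ is rational or elliptic, and $\deg g'\geq2$. Such a map has infinitely many repelling cycles. Moreover, the forward images of any neighborhood of a repelling fixed point cover every point with infinite backward orbit [Mi, \S\S4, 6, 14]. Choose a repelling cycle in $Y_0'\setminus\{y_1',\ldots,y_r'\}$, of period $l$ say. Take a small disc $D$ centered at one of its points, with a coordinate in which the inverse branch of $g'^{\,l}$ is $z\mapsto\lambda z$, $0<|\lambda|<1$. Let $\cS\to D$ be the restriction of our family. Inverting the isomorphisms induced by $f^l$ we get a map $\sigma:\cS\to\cS$ as in Proposition 4.3.

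By Lemma 5.2 all iterated preimages of $y_j'$ lie in $Y_0'$, where $g'$ is unramified. So their number is infinite. The sets $g'^{\,lk}(D)$ increase with $k$, whence for some $k$ there are nonzero $z_j\in D$ with $g'^{\,lk}(z_j)=y_j'$ for all $j$. Let $C_j$ be the preimage, in the fiber over $z_j$, of the copy of $C_0$ over $y_j'$. Then
$$\sum[C_j]=A^{-lk}\sum\alpha_j=0.$$
By Proposition 4.3 the curves $\sigma^i(C_1)$ have bounded area. The natural map $\cS\to M$ sends them onto components of the sets $f^{-l(k+i)}(C_0)$. These are exceptional curves of bounded area, and they lie over infinitely many points of $Y$ since $z_1\neq0$. By Lemma 2.2 they are all contained in one set $E(f^m)$, which is a finite union of curves. This contradiction proves Theorem A (ii). \qed

\begin{center} REFERENCES \end{center}
{\small\parindent=0pt

[A] F. Ambro, {\em Shokurov's boundary property}, J. Differential Geom. {\bf 67} (2004), 229--255.

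[BBM] G. Bharali, I. Biswas, M. Mj, {\em The Fujiki class and positive degree maps}, arXiv:1312.5655.

[BBS] G. Bharali, I. Biswas, G. Schumacher, {\em A criterion for a degree-one holomorphic map to be a biholomorphism}, arXiv:1610.06286.

[BDPP] S. Boucksom, J.-P. Demailly, M. P\u aun, Th. Peternell, {\em The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. {\bf 22} (2013), 201--248.

[BHPV] W. Barth, K. Hulek, C. Peters, A. Van de Ven, {\em Compact complex surfaces}, 2nd ed., Springer-Verlag, Berlin, 2004.

[BM] E. Bierstone, P. Milman, {\em Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant}, Invent. Math. {\bf 128} (1997), 207--302.

[CH] J. Cao, A. H\"oring, {\em Rational curves on compact K\"ahler manifolds}, J. Differential Geom. {\bf 114} (2020), 1--39.

[FF] G. Fischer, O. Forster, {\em Ein Endlichkeitssatz f\"ur Hyperfl\"achen auf kompakten komplexen R\"aumen}, J. Reine Angew. Math. {\bf 306} (1979), 88--93.

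[FN] Y. Fujimoto, N. Nakayama, {\em Compact complex surfaces admitting non-trivial surjective endomorphisms}, Tohoku Math. J. {\bf 57} (2005), 395--426.

[Fu] A. Fujiki, {\em Closedness of the Douady spaces of compact K\"ahler spaces}, Publ. RIMS {\bf 14} (1978), 1--52.

[Ga] P. Gauduchon, {\em Le th\'eor\`eme de l'excentricit\'e nulle}, C. R. Acad. Sci. Paris {\bf 285} (1977), 387--390.

[Gr] H. Grauert, {\em \"Uber Modifikationen und exzeptionelle analytische Mengen}, Math. Ann. {\bf 146} (1962), 331--368.

[H] H. Hironaka, {\em Flattening theorem in complex-analytic geometry}, Amer. J. Math. {\bf 97} (1975), 503--547.

[HLX] C. Hacon, Y. Li, L. Xie, {\em Fujiki class $\cC$ varieties and a K\"ahler criterion}, arXiv:2608.20588.

[K] S. Kaliman, {\em Subrings invariant under endomorphisms}, arXiv preprint, 2002.

[Ka1] Y. Kawamata, {\em On the length of an extremal rational curve}, Invent. Math. {\bf 105} (1991), 609--611.

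[Ka2] Y. Kawamata, {\em Subadjunction of log canonical divisors, II}, Amer. J. Math. {\bf 120} (1998), 893--899.

[Ko] K. Kodaira, {\em Complex manifolds and deformation of complex structures}, Springer-Verlag, New York, 1986.

[Kr] V. A. Krasnov, {\em Compact complex manifolds without meromorphic functions}, Math. Notes {\bf 17} (1975), 69--71.

[KS] M. Kuga, G. Shimura, {\em On the zeta function of a fibre variety whose fibres are abelian varieties}, Ann. of Math. {\bf 82} (1965), 478--539.

[Me] L. Meng, {\em Holomorphic Gromov's partial order}, arXiv:1610.07150.

[Mi] J. Milnor, {\em Dynamics in one complex variable}, 3rd ed., Princeton Univ. Press, 2006.

[MM] Y. Miyaoka, S. Mori, {\em A numerical criterion for uniruledness}, Ann. of Math. {\bf 124} (1986), 65--69.

[N] N. Nakayama, {\em The lower semi-continuity of the plurigenera of complex varieties}, Adv. Stud. Pure Math. {\bf 10} (1987), 551--590.

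[S] D. Segal, {\em Polycyclic groups}, Cambridge Univ. Press, 1983.

[Va] J. Varouchas, {\em K\"ahler spaces and proper open morphisms}, Math. Ann. {\bf 283} (1989), 13--52.

[VP] D. Villalobos-Paz, {\em Moishezon spaces and projectivity criteria}, arXiv:2105.14630.

[W] J. Wang, {\em On the Iitaka conjecture $C_{n,m}$ for K\"ahler fibre spaces}, Ann. Fac. Sci. Toulouse Math. {\bf 30} (2021), 813--897.

[Z] G. Zhong, {\em Int-amplified endomorphisms of compact K\"ahler spaces}, arXiv:1910.03856.

}
\end{document}
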